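# Residues and filtered D-modules: supports and depth with optimal asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schnell used residues to construct the Hodge module $(\mathcal M,F)$ of vanishing cohomology on the linear system $|\mathcal O_X(m)|$ of a smooth projective $n$-fold. We sharpen his main theorems. We find the exact order of growth of the codimension of the support of each higher de Rham cohomology sheaf of $\mathcal M$. In alternate degrees we also find the leading coefficient, and we show that, away from a much smaller set, the stalks are given by algebraic cycles. For $2\le k\le n$ we prove that $F_k\mathcal M$ and $\mathrm{gr}_k^F\mathcal M$ satisfy Serre's condition $S_r$ for $r$ of order $m^{n+1-k}$, and that this order is optimal. As an application we compute the asymptotic codimension of the singular locus of a Green–Griffiths normal function.

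## 1. Introduction

Let $X$ be a smooth connected complex projective variety of dimension $n\ge2$, with a very ample line bundle $\mathcal O_X(1)$. Put $L=\mathcal O_X(m)$ and $P=|L|$, and let $\pi:\mathscr X\to P$ be the universal hypersurface.

Schnell [Sch1] extends the bundle of vanishing cohomology of the smooth fibres to a filtered $\mathcal D_P$-module $(\mathcal M,F)$. Here $F_k\mathcal M$ consists of the residues of relative $n$-forms with a pole of order at most $k$ along $\mathscr X$. Write
$$\mathcal{IH}^i=\mathcal H^{\,i-\dim P}\,\mathrm{DR}(\mathcal M).$$
For a coherent sheaf $\mathcal F$ on $P$, let $\sigma(\mathcal F)$ be the supremum of the $r$ for which $\mathcal F$ satisfies $S_r$. This means $\operatorname{depth}\mathcal F_x\ge\min(r,\dim\mathcal O_{P,x})$ at every scheme point $x$.

### Known results

For $m\gg0$, Schnell's Theorems A and D give the following.

- **(S1)** $(\mathcal M,F_{\bullet+n})$ underlies the Hodge module that is the intermediate extension of the vanishing cohomology.
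- **(S2)** $R^{n-1+i}\pi_*\mathbb C\cong\mathcal{IH}^i\oplus H^{n-1-i}(X)$ for $i\ge0$.
- **(S3)** $F_1\mathcal M$ is locally free. For $2\le k\le n$, both $\sigma(F_k\mathcal M)$ and $\sigma(\mathrm{gr}^F_k\mathcal M)$ tend to infinity with $m$. No rate is given.

For $D\in P$ and $l\ge n$ define the *defect*
$$\Delta_l(D)=H_l(D,\mathbb C)\big/\bigl(H^{2n-2-l}(X,\mathbb C)\cap[D]\bigr).$$
By (S2) and hard Lefschetz, the stalk $\mathcal{IH}^i_D$ is dual to $\Delta_{n-1+i}(D)$ for $i\ge1$. Let $\Sigma_i\subset P$ be the closure of the set where this stalk is nonzero.

The decomposition behind (S2) is also treated in [BFNP], [dCM] and [Be], and Brogan [Br] computes part of the graded de Rham complex of $\mathcal M$. The best results I know on the size of $\Sigma_i$ are these.

- A nonzero stalk forces $\dim\operatorname{Sing}D\ge i-1$. The estimate in [Sch2] then gives $\operatorname{codim}\Sigma_i\ge\binom{m+i-1}{i-1}$.
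- Lindner [Li] bounds the Tjurina number of a hypersurface in $\mathbb P^n$ with defect from below, linearly in $m$.
- Kloosterman [Kl] finds the largest family of *nodal* hypersurfaces with defect in $\mathbb P^{2j}$ for $m\gg0$.

Otwinowska [Ot] proved related asymptotic results for Nori's connectivity theorem and for Noether–Lefschetz loci of *smooth* hypersurfaces.

### New results

Let $\delta_j$ be the least degree of a $j$-dimensional subvariety of $X$, and put $\kappa=4n(n+1)(n+2)$. In the three theorems, $m$ is sufficiently large and $C$ is independent of $m$. The hypersurfaces may have arbitrary singularities and may be nonreduced.

**Theorem 1 (sharp form of (S2)).** *Let $1\le i\le n-1$, $l=n-1+i$ and $j=\lceil l/2\rceil$.*

(a) *We have $\delta_j\,m^j/j!-Cm^{j-1}\le\operatorname{codim}\Sigma_i\le Cm^j$.*

*If $l=2j$, the following also hold.*

(b) *$\operatorname{codim}\Sigma_i=\delta_j\,m^j/j!+O(m^{j-1})$.*

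(c) *For $D$ outside a closed subset of $P$ of codimension at least $(m/\kappa)^{j+1}/(j+1)!$, the space $\Delta_{2j}(D)$ is spanned by classes of $j$-dimensional subvarieties of $D$.*

(d) *For $X=\mathbb P^n$ with its hyperplane bundle, $\Sigma_i$ has a unique component of maximal dimension. It consists of the hypersurfaces containing a $j$-plane and has codimension $\binom{m+j}{j}-(j+1)(n-j)$.*

The exponent $j$ always exceeds the earlier exponent $i-1$. Part (d) removes the nodal hypothesis from Kloosterman's asymptotic theorem and extends it to every even degree $l\ge n$.

**Theorem 2 (sharp form of (S3)).** *Let $2\le k\le n$ and $j=n+1-k$. Let $\mathcal F$ be $F_k\mathcal M$ or $\mathrm{gr}^F_k\mathcal M$. Then*
$$\delta_j\,m^j/j!-Cm^{j-1}\le\sigma(\mathcal F)\le Cm^j.$$
*If $n=2j$, then $\sigma(\mathcal F)=\delta_j\,m^j/j!+O(m^{j-1})$. The same estimates hold for the codimension of the locus where $\mathcal F$ is not locally free.*

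Now let $n=2j$, and let $\zeta\in H^n(X,\mathbb C)$ be primitive. Let $\Sigma(\zeta)$ be the closure of $\{D:\zeta|_D\ne0\}$. If $\zeta$ is an integral Hodge class, this is the closure of the singular locus of its normal function [BFNP, dCM]. Put
$$\delta(\zeta)=\inf\Bigl\{\deg W:\ W\subset X\text{ a subvariety},\ \dim W=j,\ \int_W\zeta\ne0\Bigr\}.$$

**Theorem 3.** *If $\delta(\zeta)<\infty$, then $\operatorname{codim}\Sigma(\zeta)=\delta(\zeta)\,m^j/j!+O(m^{j-1})$. Otherwise $\operatorname{codim}\Sigma(\zeta)\ge(m/\kappa)^{j+1}/(j+1)!$.*

Section 9 adds a smaller improvement: it weakens the vanishing hypothesis under which Schnell proves (S1). We do not determine the leading coefficient in Theorem 1 for odd $l$, or in Theorem 2 for $n\ne2j$.

**Sources of ideas.** The link between pole order and Koszul complexes goes back to Griffiths, Green and Dimca; see [Di, Ch. 6]. Estimating a codimension by the Hilbert function of an ideal containing the tangent space is the method of Green, Voisin and Otwinowska. Lemma 3.1 is a form of Teissier's idealistic Bertini theorem [Te]. The main new step is Proposition 5.1, which localizes the relevant cohomology on a complete intersection of small degree.

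## 2. Conventions and standard facts

A *form of degree $t$* is a section of $\mathcal O_X(t)$. Constants, and the threshold for $m$, depend only on data fixed before $m$, never on the hypersurface. The empty set has infinite codimension. De Rham complexes are algebraic, and we use Grothendieck's comparison theorem with and without supports.

**(F1) Integral closure** [HS, Chs. 8, 13]. For an ideal $\mathfrak a$ in a local ring of $X$, we have $(\overline{\mathfrak a})^n\subset\mathfrak a$ (Briançon–Skoda). Suppose the ring has dimension $c$, and a finite-dimensional vector space generates an ideal $\mathfrak q$ primary to the maximal ideal. Then $\mathfrak q$ is integral over the ideal generated by $c$ general members of that space.

**(F2) General projections.** Let $W\subset X$ be reduced, of pure dimension $j$ and degree $\delta$. Projection to $\mathbb P^j$ shows that $W$ imposes at least $\binom{t+j}{j}$ conditions on forms of degree $t$. If $j<n$, projection onto a hypersurface in $\mathbb P^{j+1}$ improves this to
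$$\sum_{a=0}^{\min(\delta-1,t)}\binom{t-a+j}{j}.$$
For $t\ge\delta$, the forms of degree $t$ vanishing on $W$ cut it out set-theoretically and generate its ideal at its generic points [Mu]. So $n-j$ general such forms define a complete intersection that is reduced at those points.

**(F3) Local cohomology.** Let $v_1,\dots,v_c$ be forms of degree $t$ whose zero set $Y$ has codimension $c$, and let $\mathcal V$ be locally free. Then $\mathcal H^a_Y(\mathcal V)=0$ for $a\ne c$. The map $\xi\mapsto[\xi/(v_1\cdots v_c)^r]$ identifies $\mathcal V(crt)|_{V(v_1^r,\dots,v_c^r)}$ with the subsheaf of $\mathcal H^c_Y(\mathcal V)$ killed by all $v_a^r$.

These subsheaves exhaust $\mathcal H_Y^c(\mathcal V)$, so a section is determined by its germs at the generic points of $Y$. If $W$ is a union of components of $Y$, then $\mathcal H^a_W(\mathcal V)=0$ for $a<c$, and $\mathcal H^c_W(\mathcal V)$ is the subsheaf of sections supported on $W$. Differential operators act on local cohomology by functoriality.

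**(F4) Pole order.** For an effective divisor $D$ put $\mathcal C=\Omega_X^\bullet(*D)/\Omega_X^\bullet$. Then
$$\mathbb H^{w-1}(\mathcal C)=H^w_D(X)=H_{2n-w}(D).$$
Set $G^p\mathcal C^q=\Omega^q_X((q-p+1)D)/\Omega_X^q$ for $q\ge p$, and zero otherwise. Saito's inclusion $F_a\mathcal O_X(*D)\subset\mathcal O_X((a+1)D)$ [Sa3] shows that $F^pH^w_D(X)$ lies in the image of $\mathbb H^{w-1}(G^p\mathcal C)$.

The weights of $H^w_D(X)$ are at least $w$. Hence $H^w_D(X)=F^p+\overline{F^p}$ for $p=\lceil w/2\rceil$.

## 3. A measure of the singularities

Let $0\ne s\in H^0(L)$ define $D$. Let $\mathcal J\subset\mathcal O_X$ be generated by a local equation of $D$ and its partial derivatives. Put
$$I_t=H^0(\overline{\mathcal J}(t)),\qquad h_s(t)=\dim H^0(\mathcal O_X(t))/I_t.$$
Multiplication by a general linear form is injective on $\mathcal O_X/\overline{\mathcal J}$, so $h_s$ is nondecreasing.

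**Lemma 3.1.** *If $Z\subset P$ is an irreducible subvariety, then $h_s(m)\le\operatorname{codim}Z$ for general $[s]\in Z$. Consequently the closure of $\{[s]:h_s(m)\ge r\}$ has codimension at least $r$.*

*Proof.* Let $U$ be a smooth affine dense open subset of the punctured cone over $Z$. Let $\mathbf s$ be the universal section on $U\times X$, and let $\mathcal J_U$ be generated by $\mathbf s$ and its derivatives along $X$. Take a log resolution $\mu$ of $\mathcal J_U$. After shrinking $U$, every component $\Theta$ of the resulting divisor dominates $U$.

Let $\xi$ be a vector field on $U$. By generic smoothness, it lifts near a general point of $\Theta$ to a vector field $\tilde\xi$ tangent to $\Theta$. In local coordinates $x_a$ on $X$,
$$\mu^*(\xi\mathbf s)=\tilde\xi(\mu^*\mathbf s)-\sum_a\tilde\xi(\mu^*x_a)\,\mu^*(\partial\mathbf s/\partial x_a).$$
Each term on the right vanishes along $\Theta$ to order at least $\operatorname{ord}_\Theta\mathcal J_U$. So $\xi\mathbf s$ is integral over $\mathcal J_U$. Equations of integral dependence restrict to fibres, and therefore $T_sU\subset I_m$. This proves the first assertion. For the second, apply it to each component of the closure. ∎

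## 4. A twisted de Rham complex

Let $\hat X$ be the complement of the zero section in $\mathcal O_X(-1)$. Let $E$ be the bundle on $X$ of $\mathbb C^*$-invariant differential $1$-forms on $\hat X$. It has rank $n+1$ and is independent of $m$. Sections of $\wedge^qE(t)$ are the $q$-forms of weight $t$ on $\hat X$.

View $s$ as a function on $\hat X$. Locally $s=z^mf$, where $z$ is a fibre coordinate, and
$$ds=z^m(mf\,dz/z+df)\in H^0(E(m)).$$
Thus the zero scheme of $ds$ has ideal $\mathcal J$. Define
$$\mathcal A^q=\bigoplus_{a\ge0}\wedge^qE(am),\qquad\nabla=d-ds\wedge,\qquad G^p\mathcal A^q=\bigoplus_{0\le a\le q-p}\wedge^qE(am).$$
For $p\ge0$, the graded piece $\mathrm{gr}_G^p\mathcal A$ is the truncated Koszul complex
$$B_p=\bigl[\wedge^pE\to\wedge^{p+1}E(m)\to\cdots\to\wedge^{n+1}E((n+1-p)m)\bigr],$$
in degrees $p,\dots,n+1$, with differential $-ds\wedge$.

**Lemma 4.1.**

(a) *For $w\le n$ we have $\mathbb H^w(\mathcal A)=\Delta_{2n-w}(D)$. This space is spanned by the image of $\mathbb H^w(G^{\lceil w/2\rceil}\mathcal A)$ and the complex conjugate of that image.*

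(b) *Let $W\subset X$ have pure codimension $c\le n/2$. The image of $\mathbb H^{2c}_W(\mathcal A)$ in $\Delta_{2n-2c}(D)$ is spanned by the components of $W$ contained in $D$.*

(c) *Let $m\gg0$, $1\le k\le n$, $p=n+1-k$ and $i\ge1$. Then*
$$\dim\operatorname{Tor}_i^{\mathcal O_P}(F_k\mathcal M,\mathbb C_{[s]})=\dim\mathbb H^{n+1-i}(G^p\mathcal A),$$
$$\dim\operatorname{Tor}_i^{\mathcal O_P}(\mathrm{gr}^F_k\mathcal M,\mathbb C_{[s]})=\dim\mathbb H^{n+1-i}(B_p).$$

*Proof.* Put $\mathcal K^q=\Omega_X^{q-1}\oplus\mathcal C^{q-1}$, with differential
$$(\beta,\gamma)\mapsto(-d\beta,\ d\log f\wedge\beta-d\gamma).$$
This is independent of the local equation $f$. Let $G^p\mathcal K$ be formed from $\Omega_X^{\ge p-1}$ and $G^p\mathcal C$. With $\iota$ denoting contraction with the Euler field, define
$$\Phi:\mathcal A\to\mathcal K,\qquad\sum_a\omega_a\mapsto\Bigl(\iota\omega_0,\ \sum_{a\ge1}(a-1)!\,\frac{\iota\omega_a}{s^a}\Bigr).$$
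The identities $(d\iota+\iota d)\omega_a=am\,\omega_a$ and $\iota\,ds=ms$ show that $\Phi$ is a filtered chain map.

The map $\mathrm{gr}^p_G\Phi$ is surjective. Locally, and up to powers of $z$, an element of its kernel in degree $q$ is uniquely of the form $\alpha+ds\wedge\beta$. Here $\alpha\in\Omega_X^q$ and $\beta\in\Omega_X^{q-1}$, with $\beta=0$ if $q=p$. The differential is $(\alpha,\beta)\mapsto(0,-\alpha)$, so the kernel is acyclic. The filtrations are exhaustive and $G^{n+2}=0$. Hence $\Phi$ is a filtered quasi-isomorphism.

Consider the filtered exact sequence
$$0\to\mathcal C[-1]\to\mathcal K\to\Omega_X^\bullet[-1]\to0.\tag{1}$$
Up to a nonzero constant, its connecting map $H^{w-2}(X)\to H^w_D(X)$ is the cap product with $[D]$. Its composite with $H^w_D(X)\to H^w(X)$ is therefore the cup product with $c_1(L)$. The same holds on $G^p$ and on $\mathrm{gr}^p_G$, with targets $F^pH^w(X)$ and $\mathrm{gr}_F^pH^w(X)$. By hard Lefschetz these maps are injective for $w\le n+1$. For $w\le n$ we obtain
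$$0\to F^{p-1}H^{w-2}(X)\to\mathbb H^{w-1}(G^p\mathcal C)\to\mathbb H^w(G^p\mathcal A)\to0,\tag{2}$$
together with its graded and unfiltered versions. Now (F4) gives (a).

For (b), take cohomology of (1) with supports in $W$:
$$H^{2c}_{W\cap D}(X)\to\mathbb H^{2c}_W(\mathcal A)\to H^{2c-1}_W(X)=0.$$
The first group is spanned by the components of $W$ contained in $D$.

For (c), recall that $\mathscr X$ is smooth. So $\mathcal O_{P\times X}(*\mathscr X)/\mathcal O_{P\times X}$, filtered by pole order, underlies $\mathbb Q^H_{\mathscr X}[\dim\mathscr X](-1)$. Its filtered direct image on $P$ is computed by the relative version $\mathcal C_{\rm rel}$ of $(\mathcal C,G)$.

Saito's decomposition theorem [Sa1, Sa2] splits this direct image. By [BFNP] and [Sch1, Theorem C and its proof], for $m\gg0$ the summands are a Tate twist of the module in (S1) and shifted constant modules. Explicitly,
$$R\,\mathrm{pr}_{P*}G^p\mathcal C_{\rm rel}\simeq F_k\mathcal M[-n]\oplus\bigoplus_a(V_a\otimes\mathcal O_P)[-a],$$
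where the $V_a$ are vector spaces and $V_a=F^{p-1}H^{a-1}(X)$ for $a\le n$. The graded version holds as well.

The terms of $G^p\mathcal C_{\rm rel}$ and its graded pieces are flat over $P$, and the differentials are $\mathcal O_P$-linear. A finite affine Čech cover of $X$ therefore shows that the derived fibre at $[s]$ is $R\Gamma(X,G^p\mathcal C)$. Hence
$$\mathbb H^{n-i}(G^p\mathcal C)\cong\operatorname{Tor}_i(F_k\mathcal M,\mathbb C_{[s]})\oplus F^{p-1}H^{n-i-1}(X).$$
Compare this with (2) for $w=n+1-i$. The graded case is identical. ∎

## 5. Localization on a complete intersection

From now on fix $1\le j\le n-1$, and put
$$c=n-j,\qquad N=n(n+2),\qquad e=\lfloor m/\kappa\rfloor.$$
Note that $\kappa=4(n+1)N$. Call $s$ *small* if $h_s(m)<\binom{e+j+1}{j+1}$. By Lemma 3.1,
$$\operatorname{codim}\overline{\{[s]:s\text{ is not small}\}}\ \ge\ \frac{(m/\kappa)^{j+1}}{(j+1)!}.\tag{3}$$

Let $s$ be small, and let $\mathrm{Bs}$ be the base locus of $I_e$. Since $h_s(e)\le h_s(m)$, (F2) gives $\dim\mathrm{Bs}\le j$. Choose general $u_1,\dots,u_c\in I_e$. They form a regular sequence. The scheme $Y=V(u_1,\dots,u_c)$ has pure dimension $j$, and it is smooth outside $\mathrm{Bs}$ by Bertini's theorem.

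For $p\ge1$, (F3) gives
$$\mathbb H^{p+c}_Y(B_p)=\{\eta\in H^0(\mathcal H^c_Y(\wedge^pE)):ds\wedge\eta=0\}.$$
Let $\Lambda_p(r)$ be the subspace killed by $u_1^r,\dots,u_c^r$.

**Proposition 5.1.** *Let $m\gg0$, let $s$ be small, and let $p\ge1$ and $r\in\{N,2N\}$.*

(a) *$\mathbb H^w(B_p)=0$ if $w\le n$ and $w<p+c$.*

(b) *The natural map $\Lambda_p(r)\to\mathbb H^{p+c}(B_p)$ is bijective if $p+c\le n$, and injective if $p+c=n+1$.*

(c) *If $p+c\le n$, then $\mathbb H^{p+c}(G^p\mathcal A)\to\mathbb H^{p+c}(B_p)$ is injective.*

*Proof.* Put $e'=re$, so that $(c+1)e'\le m/2$. Let $K\supset B_p$ be the full Koszul complex, with terms $\wedge^qE((q-p)m)$ for $0\le q\le n+1$.

The cohomology sheaves of $K$ are killed by $\mathcal J$, hence by $u_a^n$ by (F1). Consider a composite of maps between complexes in degrees $[0,n+1]$, each zero on cohomology sheaves. The composite of the first $b$ maps factors through $\tau_{\le n+1-b}$ of its target, so a composite of $n+2$ such maps is zero in the derived category. Therefore
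$$u_a^r:K\to K(e')\quad\text{is zero in }D^b(X).\tag{4}$$
The same holds after twisting and after restriction to any subscheme, because the terms of $K$ are locally free.

Put $Y_a=V(u_1^r,\dots,u_a^r)$, with $Y_0=X$. For $0\le a\le c$ and $0\le b\le c+1$ define
$$T(a,w,b)=\mathbb H^{w-a}\bigl(Y_a,B_p(be')|_{Y_a}\bigr).$$
The terms of $(K/B_p)(be')$ are sheaves $\wedge^qE(t)$ with $t\le-m/2$, placed in nonnegative degrees. Serre vanishing, duality and the Koszul resolution of $\mathcal O_{Y_a}$ show that their restrictions to $Y_a$ have no cohomology below degree $n-a$. The threshold for $m$ here depends only on $E$. Hence, for $w\le n$,
$$T(a,w,b)\hookrightarrow\mathbb H^{w-a}\bigl(Y_a,K(be')|_{Y_a}\bigr).\tag{5}$$

For $a<c$ and $b\le c$ there is an exact sequence
$$T(a,w-1,b+1)\to T(a+1,w,b+1)\xrightarrow{\ \partial\ }T(a,w,b)\xrightarrow{u_{a+1}^r}T(a,w,b+1).$$
By (4) and (5), the last map is zero for $w\le n$, so $\partial$ is then surjective. Also $T(c,w,b)=0$ for $w<p+c$, because $B_p$ starts in degree $p$. Descending induction on $a$ gives
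$$T(a,w,b)=0\qquad\text{for }w\le n,\quad w<p+c,\quad b\le a+1.\tag{6}$$
The case $a=b=0$ is (a).

Now take $w=p+c$ and consider
$$T(c,w,c)\xrightarrow{\partial}T(c-1,w,c-1)\xrightarrow{\partial}\cdots\xrightarrow{\partial}T(0,w,0).$$
By (F3), the first term is $\Lambda_p(r)$. Up to sign, the composite is induced by the Koszul class
$$\mathcal O_{Y_c}(ce')[-c]\to\mathcal H^c_Y(\mathcal O_X)[-c]\to\mathcal O_X,$$
so it is the natural map in (b). Each $\partial$ is surjective if $w\le n$. Its kernel is a quotient of $T(a,w-1,a+1)$, which vanishes by (6) if $w\le n+1$. This proves (b).

Finally, (a) gives $\mathbb H^{p+c}(G^{p+1}\mathcal A)=0$ when $p+c\le n$. This proves (c). ∎

## 6. The supports have bounded degree

Fix an embedding of $E$ as a subbundle of a direct sum of copies of $\mathcal O_X(a_0)$, with $a_0\ge0$.

**Lemma 6.1.** *Let $v_1,\dots,v_c$ be forms of degree $t_1$ defining a complete intersection that is generically reduced along a component $W$. Let $1\le p\le j$. Suppose that*
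$$\eta\in H^0\bigl(\mathcal H^c_{V(v_1,\dots,v_c)}(\wedge^pE(t_2))\bigr)$$
*is killed by every $v_a$, is nonzero at the generic point of $W$, and satisfies $ds\wedge\eta=0$. Then $I_t$ vanishes on $W$ whenever $t<m-ct_1-t_2-na_0$.*

*Proof.* By (F3), $\eta$ gives a nonzero section $\xi$ of $\wedge^pE(ct_1+t_2)|_W$ with $ds\wedge\xi=0$. Use the fixed embedding to write $ds=(g_1,g_2,\dots)$. The $g_a$ have degree $m+a_0$ and generate $\mathcal J$.

After renumbering, the coordinate $\theta=\xi_{1\dots p}$ is nonzero. It has degree $ct_1+t_2+pa_0$. The equation $ds\wedge\xi=0$ gives
$$\theta\,\mathcal J\mathcal O_W\subset(g_1,\dots,g_p)\mathcal O_W.\tag{7}$$

Suppose $u\in I_t$ does not vanish on $W$. Choose $x\in W$ with $(\theta u)(x)\ne0$. Then $\mathcal J$ is the unit ideal at $x$, so by (7) we may assume $g_1(x)\ne0$.

Consider the $p-1$ equations $g_1(x)g_a=g_a(x)g_1$ for $2\le a\le p$. Since $p-1<\dim W$, they hold on some irreducible projective curve $\Gamma\subset W$ through $x$. On its normalization $\tilde\Gamma$ every ideal is integrally closed, so $u\in\mathcal J\mathcal O_{\tilde\Gamma}$. By (7), $\theta u/g_1$ is a nonzero regular section on $\tilde\Gamma$. Its degree is nonnegative, so
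$$t+ct_1+t_2+pa_0\ge m+a_0.$$
This contradicts the bound on $t$. ∎

**Proposition 6.2.** *Fix $\lambda>0$. There is a constant $C$ such that the following holds for $m\gg0$. Suppose $h_s(m)\le\lambda m^j$, so that $s$ is small. Let $1\le p\le j$, and let $W$ be a component of the support of some $\eta\in\Lambda_p(N)$. Then*
$$h_s(m)\ge(\deg W)\,m^j/j!-Cm^{j-1}.$$

*Proof.* Let $W_0$ be the reduced union of the $j$-dimensional components of $\mathrm{Bs}$. It is a union of components of $Y$. We have $h_s(e)\le\lambda m^j$, and $e$ grows linearly with $m$. So (F2) gives $\deg W_0\le\delta$ for a constant $\delta\ge1$.

*Step 1: the multiplicities along $W_0$ are bounded.* Let $W'$ be a component of $W_0$. Let $\mathfrak p$ be the maximal ideal of $\mathcal O_{X,W'}$, and let $\mathfrak q$ be the ideal generated by $I_e$. By (F2), $\mathfrak p$ is generated by forms of degree $\delta$.

Suppose $\mathfrak p^\nu\not\subset\mathfrak q$. Then there are monomials $1=\mu_0,\mu_1,\dots,\mu_\nu$ in these forms, none in $\mathfrak q$, with $\mu_a$ of degree $a\delta$ and dividing $\mu_{a+1}$. Choose spaces $U_a$ of forms of degree $e-a\delta$, of dimension $\binom{e-a\delta+j}{j}$, that restrict injectively to $W'$.

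Take $f_a\in U_a$, not all zero. Then $\sum f_a\mu_a$ is a unit times $\mu_b$, where $b$ is the least index with $f_b\ne0$. So this sum is not in $\mathfrak q$, and
$$\lambda m^j\ge h_s(e)\ge\sum_{a=0}^\nu\binom{e-a\delta+j}{j}.$$
For a sufficiently large constant $\nu$ this fails when $m\gg0$. Thus $\mathfrak p^\nu\subset\mathfrak q$. By (F1), $\mathfrak q^n\subset(u_1,\dots,u_c)$. With $N_1=\nu ncN$ we get
$$\mathfrak p^{N_1}\subset(u_1^N,\dots,u_c^N).\tag{8}$$

*Step 2: $\eta$ is supported on $W_0$.* Suppose its support has a component not contained in $W_0$. Choose a form $v$ of degree $\delta$ vanishing on $W_0$ but not on that component. By (8), the nonzero section $v^{N_1}\eta$ vanishes at the generic points of $W_0$.

Multiply it by a monomial in the $u_a$ of maximal degree such that the product $\eta'$ is nonzero. Then every $u_a$ kills $\eta'$, and its twist is at most $N_1\delta+c(N-1)e$. A component $W'$ of its support is not contained in $\mathrm{Bs}$, so $Y$ is generically reduced along $W'$.

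Apply Lemma 6.1 with $v_a=u_a$. Since $cNe\le m/4$ and $e\le m/4$, it shows that $I_e$ vanishes on $W'$. This contradicts $W'\not\subset\mathrm{Bs}$.

*Step 3.* So $W\subset W_0$, and $\deg W\le\delta$. Choose a form $v$ of degree $\delta$ vanishing on the other components of $W_0$ but not on $W$. By (8), $v^{N_1}\eta$ has support exactly $W$.

Choose general forms $v_1,\dots,v_c$ of degree $\delta$ vanishing on $W$. By (8), multiplying $v^{N_1}\eta$ by a suitable product of fewer than $N_1$ of them gives a nonzero section killed by all of them. Its twist is at most $2N_1\delta$. Lemma 6.1 now shows that $I_{m-C'}$ vanishes on $W$, for a constant $C'$. By (F2),
$$h_s(m)\ge h_s(m-C')\ge(\deg W)\,m^j/j!-Cm^{j-1}.\qquad∎$$

**Corollary 6.3.** *Let $1\le p\le j$. The closure of the set of $[s]$ for which $\mathbb H^{p+c}(B_p)$ or $\mathbb H^{p+c}(G^p\mathcal A)$ is nonzero has codimension at least $\delta_jm^j/j!-Cm^{j-1}$.*

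*Proof.* By Lemma 3.1, it suffices to prove the same lower bound for $h_s(m)$. We may assume $h_s(m)\le\delta_jm^j$. Then Proposition 5.1(b),(c) gives $\Lambda_p(N)\ne0$, and Proposition 6.2 applies. ∎

## 7. Algebraicity of the defect

**Proposition 7.1.** *Let $2c\le n$ and $m\gg0$, and let $s$ be small. Then $\Delta_{2j}(D)$ is spanned by classes of $j$-dimensional subvarieties of $D$, each of which is a component of the support of an element of $\Lambda_c(N)$.*

*Proof.* The span of these classes is stable under complex conjugation. By Lemma 4.1(a), it suffices to treat the image of a class $\alpha\in\mathbb H^{2c}(G^c\mathcal A)$. By Proposition 5.1(b), the image $\bar\alpha\in\mathbb H^{2c}(B_c)$ comes from some $\eta\in\Lambda_c(N)$.

We claim that $d\eta=0$. We have $ds\wedge d\eta=-d(ds\wedge\eta)=0$ and
$$u_a^{2N}d\eta=d(u_a^{2N}\eta)-2u_a^N\,d(u_a^N)\wedge\eta=0.$$
So $d\eta\in\Lambda_{c+1}(2N)$. Consider the connecting maps of
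$$0\to B_{c+1}\to G^c\mathcal A/G^{c+2}\mathcal A\to B_c\to0.$$
With supports in $Y$, the connecting map sends $\eta$ to $d\eta$. Without supports it kills $\bar\alpha$, because $\bar\alpha$ lifts to $\alpha$. Thus $d\eta$ maps to zero in $\mathbb H^{2c+1}(B_{c+1})$. Since $2c+1\le n+1$, Proposition 5.1(b) gives $d\eta=0$.

It follows that $\nabla\eta=0$. By (F3), $\eta$ defines a class in $\mathbb H^{2c}_W(G^c\mathcal A)$, where $W=\operatorname{Supp}\eta$. By Proposition 5.1(c), its image in $\mathbb H^{2c}(G^c\mathcal A)$ is $\alpha$. Lemma 4.1(b) finishes the proof. ∎

## 8. Proofs of the theorems

### Proof of Theorem 1

Put $w=2n-l\le n$. Then $w$ is $2c$ or $2c+1$, and $p=\lceil w/2\rceil=w-c$ satisfies $1\le p\le j$. If $\Delta_l(D)\ne0$, Lemma 4.1(a) gives $\mathbb H^{p+c}(G^p\mathcal A)\ne0$. So Corollary 6.3 gives the lower bound in (a) and (b). Part (c) follows from Proposition 7.1 and (3).

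For the upper bounds we choose, independently of $m$, a subscheme $W$ of dimension $j$, a point $x\in W$, and a class $\gamma\in H_l(W)$ that is nonzero in $H_l(W,W\setminus x)$.

*If $l=2j$,* take a subvariety $W$ of degree $\delta_j$, a smooth point $x$ of $W$, and $\gamma=[W]$. Put $r=c$ and $\phi=0$. Let $v_1,\dots,v_r$ be local equations of $W$ at $x$.

*If $l=2j-1$,* put $r=c-1$. Take general linear forms $v_1,\dots,v_r,y_1,y_2,y_3$ and a common zero $x$. Such a point exists because $2r+3=w\le n$. Put $X'=V(v_1,\dots,v_r)$, $\phi=y_1y_2y_3$ and $W=X'\cap V(\phi)$. Let $\gamma$ be the image of $d\log(y_1/y_3)\wedge d\log(y_2/y_3)$ under
$$H^2(X'\setminus W)\to H^3_W(X')=H_l(W).$$
On a small polydisc at $x$ this boundary map is bijective, and the form has nonzero class. So $\gamma$ is locally nonzero.

In either case let $s$ be a general section of $(\mathcal I_W\cap\mathfrak m_x^2)(m)$. These sections form a subspace of codimension at most
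$$h^0(\mathcal O_W(m))+n=(\deg W)\,m^j/j!+O(m^{j-1}).$$
For $m\gg0$, global sections realize every $3$-jet at $x$ of a local section of this ideal. Since $w\le n$, there are therefore analytic coordinates $(v_1,\dots,v_r,f_1,\dots,f_r,y_1,\dots)$ at $x$ in which
$$D=\Bigl\{\sum_{a=1}^r v_af_a+\phi(y)=0\Bigr\},\qquad W=D\cap\{v=0\}.\tag{9}$$

This model in $\mathbb C^n$ is weighted homogeneous, so its Borel–Moore homology computes the local homology at $x$. If $r=0$, then $D=W$ locally. If $r>0$, the model of $D\setminus W$ is an affine space bundle over $\mathbb C^r\setminus0$. Its Borel–Moore homology lies in degrees $2n-2$ and $2n-1-2r$, and neither equals $l+1$. In all cases, then, $\gamma$ is nonzero in $H_l(D,D\setminus x)$.

If $w>2$, the classes in $H^{w-2}(X)\cap[D]$ are locally zero. If $w=2$, then $W$ is one of the two branches of $D$ at $x$, so $[W]$ is not a multiple of $[D]$. Thus $\Delta_l(D)\ne0$. This proves the upper bounds in (a) and (b).

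For (d), let $\Pi$ be the irreducible closed set of hypersurfaces containing a $j$-plane. A general member is $\sum_{a\le c}v_af_a=0$ with the $v_a$ linear. Since $c\le j$, the $f_a$ have a transversal common zero on the plane. So (9) holds there, and $\Pi\subset\Sigma_i$.

Containing a second $j$-plane imposes at least $\binom{m-1+j}{j}$ further conditions. For $m\gg0$ this exceeds the dimension of the Grassmannian, so a general member of $\Pi$ contains only one $j$-plane. Hence $\Pi$ has the stated codimension.

Finally, let $D\notin\Pi$ have $\Delta_{2j}(D)\ne0$. If $h_s(m)\le2m^j$, Propositions 7.1 and 6.2 apply to a subvariety of $D$ of degree at least two. So in any case $h_s(m)\ge2m^j/j!-Cm^{j-1}$. By Lemma 3.1, every other component of $\Sigma_i$ has larger codimension than $\Pi$. ∎

### Proof of Theorem 2

Let $Z$ be the locus where $\mathcal F$ is not locally free. Apply Lemma 4.1(c) with $p=j$. It shows that $[s]\in Z$ exactly when $\mathbb H^n(G^j\mathcal A)\ne0$, respectively $\mathbb H^n(B_j)\ne0$. It also shows that $\mathcal F$ has local projective dimension at most $n$. If $Z$ is nonempty, the Auslander–Buchsbaum formula gives
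$$\operatorname{codim}Z-n\le\sigma(\mathcal F)<\operatorname{codim}Z.$$
So it suffices to estimate $\operatorname{codim}Z$. Corollary 6.3 gives the lower bound.

For the upper bound, suppose we have fixed a $j$-dimensional subvariety $W$ and a nonzero section $\eta$ of $\mathcal H^c_W(\wedge^jE)$ with
$$d\eta=0,\qquad\mathcal I_W^r\,\eta=0,\qquad r\le N.$$
Let $s\in H^0(\mathcal I_W^r(m))$ be general. Lemma 3.1 gives $h_s(m)=O(m^j)$, so $s$ is small. Also $ds\wedge\eta=d(s\eta)-s\,d\eta=0$.

Choose forms $v_1,\dots,v_c$ for $W$ as in (F2), independently of $m$. Apply Lemma 6.1 to a nonzero monomial multiple of $\eta$ killed by all of them. It shows that $I_e$ vanishes on $W$. Hence $W\subset Y$ and $\eta\in\Lambda_j(N)$.

By Proposition 5.1(b), $\eta$ has nonzero class in $\mathbb H^n(B_j)$. This class lifts to $\mathbb H^n(G^j\mathcal A)$, because $\nabla\eta=0$. So $[s]\in Z$ for both choices of $\mathcal F$, and
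$$\operatorname{codim}Z\le h^0\bigl((\mathcal O_X/\mathcal I_W^r)(m)\bigr).\tag{10}$$

It remains to supply $\eta$. Take general linear forms $v_1,\dots,v_c,y_0,\dots,y_j$, and put $W=V(v_1,\dots,v_c)$. These forms are étale coordinates on $\hat X$ at a general point over $W$. The section
$$\eta=d\left[\frac{y_0^c\,dy_1\wedge\cdots\wedge dy_{j-1}}{v_1^jv_2\cdots v_c}\right]$$
has weight zero, is closed, and is killed by $\mathcal I_W^{j+1}$. Its coefficient of $dy_0\wedge\cdots\wedge dy_{j-1}$ is nonzero. So (10) gives $\operatorname{codim}Z=O(m^j)$.

If $n=2j$, take instead $W$ of degree $\delta_j$ and its fundamental class $\eta\in H^0(\mathcal H^c_W(\Omega_X^c))$ [EZ]. At the generic point of $W$ this section is
$$[dv_1\wedge\cdots\wedge dv_c/(v_1\cdots v_c)]$$
for local equations $v_a$. By (F3) it is closed and killed by $\mathcal I_W$. Then (10) with $r=1$ gives $\operatorname{codim}Z\le\delta_jm^j/j!+O(m^{j-1})$. ∎

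### Proof of Theorem 3

Since $\zeta$ is primitive, it pairs to zero with $H^{n-2}(X)\cap[D]$. So $\zeta|_D$ is a functional on $\Delta_n(D)$.

Suppose $\zeta|_D\ne0$ and $s$ is small. By Proposition 7.1, $\int_W\zeta\ne0$ for a component $W$ of the support of some element of $\Lambda_c(N)$. If $\delta(\zeta)=\infty$ this is impossible, and (3) gives the claim.

If $\delta(\zeta)<\infty$, Proposition 6.2 with $\lambda=\delta(\zeta)$ shows that $h_s(m)\ge\delta(\zeta)m^j/j!-Cm^{j-1}$ whenever $\zeta|_D\ne0$. Lemma 3.1 gives the lower bound. For the upper bound, choose $W$ realizing $\delta(\zeta)$. Every $D$ containing $W$ lies in $\Sigma(\zeta)$, and these hypersurfaces have codimension at most $h^0(\mathcal O_W(m))$. ∎

## 9. The vanishing hypothesis in Schnell's Theorem A

In this section $L$ is any very ample line bundle with nonzero vanishing cohomology. Schnell proves (S1) assuming $H^q(\Omega_X^p\otimes L^a)=0$ for all $p\ge0$ and $q,a\ge1$. Finitely many groups with $p+q=n$ suffice.

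**Proposition 9.1.** *Statement (S1) holds if $H^q(\Omega_X^{n-q}\otimes L^a)=0$ whenever $q,a\ge1$ and $q+a\le n+1$.*

*Proof.* We first extend the vanishing to all $a\ge1$, by induction. Suppose it holds for some $a\ge n+1-q$. The Koszul complex of $n+1$ sections of $L$ without common zero reduces the case $a+1$ to
$$H^{q+b}(\Omega_X^{n-q}\otimes L^{a-b})=0\qquad(0\le b\le n-q).$$
For $b=0$ this is the inductive hypothesis. For $b>0$ it is Nakano vanishing.

Without any vanishing hypothesis, [Sch1] shows that the Hodge filtration on $\mathcal M$ at index $k-n$ is the image of
$$R^0\mathrm{pr}_{P*}\bigl[\Omega^{n+1-k}_{P\times X/P}(\mathscr X)\to\cdots\to\Omega^n_{P\times X/P}(k\mathscr X)\bigr],$$
with the last term in degree zero. The $E_1$-terms of total degree zero are
$$H^q(\Omega_X^{n-q}\otimes L^{k-q})\otimes\mathcal O_P(k-q),\qquad0\le q<k.$$
Only the term $q=0$ survives. Its image in $\mathcal M$ is by definition $F_k\mathcal M$. ∎
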